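# Threshold and recoil resummation for high-energy emissions of light mesons plus heavy flavor at the LHC and the Forward Physics Facility

Claude

*Autonomous unpublished manuscript*

## Abstract

The production of two hadrons at a large rapidity distance $\Delta Y$ is currently described by next-to-leading BFKL evolution and next-to-leading-order (NLO) impact factors. These impact factors contain two families of unresummed double logarithms. Threshold logarithms grow when a hadron is tagged in the far-forward region, and recoil logarithms grow with the order of the azimuthal harmonic. We resum both families jointly, at next-to-next-to-leading logarithmic accuracy and with full color dependence, within the single-Reggeon exchange on which BFKL factorization is built. At large Mellin moment $N$, the BFKL ladder is shortened from $\Delta Y$ to $\Delta Y-\ln(Ne^{\gamma_E})$, and a parton with Casimir $C_i$ acquires a double logarithm with charge $C_i-C_A/2$. For quarks this reverses the sign of the usual threshold enhancement. A dilogarithm connects this regime to the transverse-momentum one. Our formula reproduces the threshold limit of the NLO quark and gluon impact factors at every conformal spin, and the underlying factorization reproduces the two-loop BFKL eigenvalue at large conformal spin. We discuss analytically what follows for rapidity and azimuthal distributions.

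## I. Introductory remarks

Far-forward detectors at the LHC reach kinematic regions where several large logarithms of QCD appear together. Energy logarithms are resummed by the Balitsky–Fadin–Kuraev–Lipatov (BFKL) equation [1], whose kernel is known with next-to-leading logarithmic (NLL) accuracy [2]. Logarithms of the distance from the edge of phase space call for threshold resummation [3]. Those of a small transverse recoil call for transverse-momentum-dependent (TMD) resummation [4].

Two identified hadrons widely separated in rapidity are sensitive to all three. The NLO impact factor for this reaction was computed by Ivanov and Papa [5]. Celiberto [6] used it to predict rapidity and azimuthal distributions for a light meson plus a heavy-flavored hadron, both in the LHC barrel and with the meson tagged at the Forward Physics Facility (FPF).

That study met two difficulties. In the FPF configuration the NLL cross section lies well below the leading-logarithmic (LL) one, a gap which was attributed to missing threshold logarithms. Moreover, some azimuthal distributions turn negative. A combined threshold and BFKL resummation was singled out there as the priority for further work. Recent analyses in the same framework still use fixed-order impact factors [7].

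The closest earlier results concern single forward hadrons in the saturation formalism. Xiao and Yuan [8] resummed threshold logarithms tied to collinear evolution. Liu, Kang and Liu [9] obtained a leading-logarithmic threshold resummation at large $N_c$ through rapidity evolution. Their choice of rapidity scale is the precursor of the ladder shortening derived below. Shi, Wang, Wei and Xiao [10] resummed the soft and collinear logarithms of the one-loop cross section by means of an auxiliary semi-hard scale. Endpoint logarithms of the NLO jet vertex, which we do not consider, are the subject of Ref. [11].

Sudakov recoil effects have been combined with BFKL evolution in Refs. [12–14]. Joint threshold and recoil resummation is well developed outside the high-energy limit [15]. We rely on that literature, and in particular on the soft functions of Refs. [16–18].

In this article we resum the hadron impact factor at next-to-next-to-leading logarithmic (NNLL) accuracy in the threshold variable and in the conformal spin, for any ratio of the two. The result, Eqs. (19)–(21), holds at finite $N_c$ and is combined with NLL BFKL evolution. To our knowledge, neither this threshold accuracy nor the joint limit has been obtained before for a forward impact factor. The work is analytic, and we present no numerical cross sections.

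Section II contains the derivation and its checks. Section III discusses the observables of Ref. [6], and Section IV gives our conclusions. Two Appendices collect the fixed-order calculations.

## II. Hybrid factorization at threshold

We first fix notation and scope (Section II A) and list the known ingredients (Section II B). We then factorize the impact factor (Section II C), resum it (Section II D), check the result (Section II E) and match it to NLO (Section II F).

### A. Process and kinematics

We consider

$$p+p\to \mathcal M(\kappa_{\mathcal M},y_{\mathcal M})+X+\mathcal H(\kappa_{\mathcal H},y_{\mathcal H}),\qquad \Delta Y=y_{\mathcal M}-y_{\mathcal H}. \tag{1}$$

Here $\kappa_h$ is the transverse momentum of hadron $h$, and $x_h=\kappa_he^{\pm y_h}/\sqrt s$ is its longitudinal fraction. The cross section is proportional to $\mathcal C_0+2\sum_{n\ge1}\mathcal C_n\cos n\varphi$, with $\varphi=0$ for back-to-back hadrons. In hybrid high-energy and collinear factorization [5,6],

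$$\mathcal C_n=\frac{e^{\Delta Y}}{s}\int_{-\infty}^{\infty}d\nu\;e^{\Delta Y\,\Omega(n,\nu)}\,c_{\mathcal M}\,c_{\mathcal H}^{*}, \tag{2}$$

$$c_h=2\sqrt{\frac{C_F}{C_A}}\sum_{i,j}\frac{C_i}{C_F}\int_{x_h}^1\frac{dz}{z}\,\alpha_s(k)\,k^{2\gamma}D_j^h(z,\mu_F)\int\frac{dN}{2\pi i}\Big(\frac{x_h}{z}\Big)^{-N}f_i(N,\mu_F)\,V_{ij}(N,n,\nu). \tag{3}$$

We use $\gamma=i\nu-\frac12$, $C_q=C_F$ and $C_g=C_A$. The functions $f_i$ and $D_j^h$ are the parton densities (PDFs) and fragmentation functions (FFs). The fragmenting parton has transverse momentum $k=\kappa_h/z$ and carries a fraction $\xi$ of the plus momentum $p^+$ of the incoming parton. The partonic vertex is

$$V_{ij}=\delta_{ij}+2a_s\int_0^1d\xi\,\xi^{N-1}C_{ij}(\xi)+\dots,\qquad a_s=\frac{\alpha_s}{4\pi}, \tag{4}$$

with $C_{ij}$ the NLO coefficients of Ref. [5]. In each vertex we set $\mu_R=k$ and take the BFKL energy scale $s_0=k^2$. The ladder then spans the rapidity interval between the two tagged partons.

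The NLL eigenvalue is

$$\Omega=\bar\alpha_s\chi+\bar\alpha_s^2\Big[\bar\chi+\frac{\beta_0}{8C_A}\chi\Big(\frac{10}3-\chi\Big)\Big],\qquad \chi=2\psi(1)-\psi\Big(\frac n2-\gamma\Big)-\psi\Big(\frac n2+1+\gamma\Big), \tag{5}$$

where $\bar\alpha_s=4C_Aa_s$, $\beta_0=\frac{11}3C_A-\frac23n_f$, and $\bar\chi$ is given in Appendix A. We write $\chi'=\partial\chi/\partial\gamma$. The coupling in $\Omega$ is evaluated at $\sqrt{k_{\mathcal M}k_{\mathcal H}}$, inside the $z$ integrals. At NLL this is equivalent to the hadronic scale plus derivative term used in Ref. [6].

The $z$ integral selects the moment $N-2\gamma$ of the FF. With $\bar N=Ne^{\gamma_E}$, we therefore define

$$N_1=N,\quad N_2=N-2\gamma,\quad L=\tfrac12\ln(\bar N_1\bar N_2),\quad m=\sqrt{n^2+4\nu^2}, \tag{6}$$

$$\mu_s=k\,e^{-L},\qquad \mu_\chi=k\,e^{\chi/2},\qquad \rho=\frac{\mu_s^2}{\mu_\chi^2},\qquad \tilde C_i=C_i-\frac{C_A}2. \tag{7}$$

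For $m\gg1$ one has $\mu_\chi\simeq b_0k/m$, with $b_0=2e^{-\gamma_E}$, and $\rho\simeq m^2/(4N_1N_2)$.

We work at leading power for $1\ll N\ll e^{\Delta Y}$ and arbitrary $m$, with massless partons and perturbative scales. Off-diagonal channels are suppressed by $1/N$. Let $\mathcal L$ stand for any of $L$, $|\chi|$ and $\Delta Y$. By NNLL we mean that all terms $\alpha_s^r\mathcal L^{r+1}$, $\alpha_s^r\mathcal L^{r}$ and $\alpha_s^r\mathcal L^{r-1}$ are kept in the exponent. At fixed $m$, this is the usual NLL accuracy in $\Delta Y$.

Like Eq. (2), our derivation keeps one Reggeized gluon in the amplitude and one in its conjugate. Multi-Reggeon exchanges and the associated $i\pi$ phases first affect the cross section at relative order $\alpha_s^2$. They can carry logarithms, and we do not resum them. All accuracy statements refer to the single-Reggeon contribution. Within it we use the standard tools of soft-gluon resummation, namely the eikonal approximation and the separation of momentum regions.

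### B. Perturbative ingredients

**Anomalous dimensions.** With the overall Casimir removed, the cusp, rapidity and soft anomalous dimensions are [17]

$$\begin{aligned}\Gamma&=4a_s+\Gamma_1a_s^2+\dots, &\Gamma_1&=C_A\Big(\frac{268}9-8\zeta_2\Big)-\frac{40}9n_f,\\ \gamma_r&=\gamma_{r1}a_s^2+\dots, &\gamma_{r1}&=C_A\Big(28\zeta_3-\frac{808}{27}\Big)+\frac{112}{27}n_f,\\ \gamma_s&=(\gamma_{r1}+2\zeta_2\beta_0)\,a_s^2+\dots\end{aligned} \tag{8}$$

At large $N$, both PDFs and FFs obey $d\ln f_i/d\ln\mu^2=B_i-C_i\Gamma\ln\bar N$. Here $B_i=2b_ia_s+\dots$ is the coefficient of $\delta(1-\xi)$ in the splitting function, with $b_q=\frac32C_F$ and $b_g=\frac12\beta_0$. NNLL accuracy requires $\Gamma$ and the running coupling at three loops, and the other anomalous dimensions at two loops.

**Reggeon trajectory and vertex.** After $\overline{\rm MS}$ subtraction of infrared poles, the gluon trajectory satisfies [19,20]

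$$\frac{d\,\omega(k,\mu)}{d\ln\mu^2}=\frac{C_A}2\Gamma,\qquad \omega\equiv\omega(k,k)=a_s^2C_A\Big[C_A\Big(\frac{404}{27}-2\zeta_3\Big)-\frac{56}{27}n_f\Big]. \tag{9}$$

The squared parton–parton–Reggeon vertex, subtracted in the same way and taken at $\mu=k$, is [20]

$$\begin{gathered}H_i=1+2a_s(h_i+C_i\zeta_2),\\ h_q=C_A\Big(\frac{85}{18}+\frac{\pi^2}2\Big)-\frac59n_f-8C_F,\qquad h_g=C_A\Big(\frac{\pi^2}2-\frac{67}{18}\Big)+\frac59n_f.\end{gathered} \tag{10}$$

**Eikonal dipole.** Take two lightlike Wilson lines along $p_1$ and $p_2$, and weight their radiation, of total momentum $P$, by $e^{-w\cdot P}$. Lorentz and rescaling invariance leave two variables,

$$u^2=\frac{2p_1\!\cdot p_2\;e^{-2\gamma_E}}{(w\cdot p_1)(w\cdot p_2)},\qquad r=\frac{u^2w^2}{b_0^2}. \tag{11}$$

This matrix element is the fully differential soft function [16,17]. The variables called $\nu$ and $x$ in Ref. [17] are our $u$ and $1-r$. Its logarithm per unit Casimir, $F(u,r)$, obeys

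$$\frac{dF}{d\ln\mu^2}=\Gamma\ln\frac{\mu^2}{u^2}-\gamma_s,\qquad F\big|_{\mu=u}=a_s\big[4\,{\rm Li}_2(1-r)+2\zeta_2\big]+O(a_s^2). \tag{12}$$

For $r\to\infty$, $F$ tends to the logarithm $\Sigma(u,v)$ of the TMD soft function, with $v^2=u^2/r$. At $\mu=k$, Eqs. (3), (4) and (10S) of Ref. [17] give

$$\Sigma(u,v)=\int_{v^2}^{k^2}\frac{d\mu^2}{\mu^2}\Big[\Gamma\ln\frac{\mu^2}{u^2}-\gamma_s\Big]+\gamma_r(v)\ln\frac{u^2}{v^2}-2\zeta_2a_s(v). \tag{13}$$

Couplings under an integral run with $\mu$. The function $\Sigma$ is linear in $\ln u^2$, and its slope is the Collins–Soper kernel,

$$K(v)=\frac{\partial\Sigma}{\partial\ln u^2}=\int_{k^2}^{v^2}\frac{d\mu^2}{\mu^2}\,\Gamma+\gamma_r(v). \tag{14}$$

### C. Factorization of the impact factor

Plus-momentum conservation gives $1-\xi=P^+/p^+$, where $P$ is the momentum of the untagged radiation. At large $N$ the Mellin weight becomes $e^{-NP^+/p^+}$, so every real emission has $l^+\lesssim p^+/N$. We treat two overlapping regimes which together cover all $m$.

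#### 1. Moderate conformal spin, $m\ll N$

Besides the collinear regions absorbed in the PDF and the FF, three regions contribute:

| Region | $l^+$ | $l_T$ | Content |
|---|---|---|---|
| hard | $p^+$ | $k$ | virtual corrections only |
| recoil | $p^+/N$ | $k$ | partons that balance $\vec k$ |
| soft | $p^+/N$ | $k/N$ | gluons that resolve the scattering angle $k/p^+$ |

At transverse momenta of order $k$, a rapidity gap of size $\ln N$ separates the tagged parton from all the others. The remaining system has squared mass $(1-\xi)\hat s$, with $k^2\ll(1-\xi)\hat s\ll\hat s$. This is the triple-Regge configuration [21] at the parton level.

Regge factorization across the gap [22] writes the amplitude as the $i\to i$ vertex, times $(p^+/\Lambda^+)^{\omega}$, times an amplitude $A_X(\Lambda^+)$. The latter describes the Reggeon scattering off the backward parton and depends neither on $i$ nor on $p^+$. The separation scale $\Lambda^+$ is arbitrary.

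We choose $\Lambda^+=p^+/\bar N$. The first two factors, squared, give $H_i\,e^{2\omega L}$. The rest is

$$\sum_X|A_X(\Lambda^+)|^2\exp\big(-e^{-\gamma_E}P^+/\Lambda^+\big),$$

which depends on $N$ and $p^+$ only through $\Lambda^+$. By boost invariance it depends only on the product of $\Lambda^+$ with the minus momentum of the backward parton, that is, on $\hat s/\bar N$.

This sum is thus a Reggeon–parton cross section at squared energy $\hat s/\bar N$. Its BFKL factorization contains the usual backward impact factor, the usual Green's function over the interval $\Delta Y-L$, and a forward factor $R(n,\nu)$ independent of $N$ and $i$. The argument does not use the form of the kernel, so it includes the NLL and running-coupling corrections.

Soft gluons change the transverse momentum entering the ladder by a relative amount $1/N$, which is negligible for $m\ll N$. They couple eikonally to the incoming and tagged partons. All other partons lie at much larger angles and act coherently as one Wilson line along the backward direction $\bar n$. That line carries the adjoint charge of the Reggeon. Color conservation then fixes the dipole charges,

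$$-\mathbf T_p\!\cdot\!\mathbf T_k=\tilde C_i,\qquad -\mathbf T_p\!\cdot\!\mathbf T_{\bar n}=-\mathbf T_k\!\cdot\!\mathbf T_{\bar n}=\frac{C_A}2. \tag{15}$$

Through two loops, the logarithm of the soft function is a sum over these dipoles. This follows from non-Abelian exponentiation and the two-loop soft currents [23], since the structure $f^{abc}\mathbf T^a_p\mathbf T^b_k\mathbf T^c_{\bar n}$ vanishes by color conservation [18]. To this order a dipole is the same for incoming and outgoing lines [24]. At three loops we need only its cusp term.

Here $w\cdot P=NP^+/p^+$, so $w$ is proportional to $\bar n$. The two dipoles containing $\bar n$ are scaleless. For the third, $2p\cdot k$ equals the squared transverse momentum $k^2$, and Eq. (11) gives $u=\mu_s$ and $r=0$. Infrared poles are removed multiplicatively from each factor. At $\mu=\mu_F=k$ we obtain

$$V_{ii}\,e^{\Delta Y\Omega}=H_i\;e^{2\omega L}\;e^{\tilde C_iF(\mu_s,0)}\;R(n,\nu)\;e^{(\Delta Y-L)\Omega}. \tag{16}$$

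#### 2. Large conformal spin, $m\gg1$

The momentum entering the ladder is $\vec q=\vec k+\vec P_T$. The projection on the BFKL eigenfunction supplies the weight

$$(q^2/k^2)^\gamma\,e^{in(\phi_q-\phi_k)}\simeq e^{i\vec b\cdot\vec P_T},\qquad \vec b=(2\nu,n)/k,$$

where the first axis is along $\vec k$. At leading power this restricts real emissions to $l_T\lesssim k/m$. Only virtual corrections survive at the scale $k$, and they give $H_i\,e^{2\omega\Delta Y}$.

All real radiation now comes from the three Wilson lines, with $w\cdot P=NP^+/p^+-i\vec b\cdot\vec P_T$. At leading power,

$$w\cdot p=N_1,\qquad w\cdot k=N_2,\qquad w^2=\vec b^{\,2}=b_0^2/\mu_\chi^2 .$$

By Eq. (11), the $(p,k)$ dipole contributes $\tilde C_iF(\mu_s,\rho)$ to the exponent.

The $(p,\bar n)$ dipole has $w\cdot\bar n=0$, so its radiation extends uniformly to backward rapidities. The part forward of a rapidity $y_0$ is one half of a TMD soft exponent, $\frac12\Sigma(p^+e^{-y_0}/\bar N_1,\mu_\chi)$. Our choice of $s_0$ places $y_0$ at the tagged parton, where $p^+e^{-y_0}=k$.

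The transformation $\vec l_T\to\vec l_T-(l^+/p^+)\vec k$ preserves $l^+$ and $\bar n$. It maps the $(k,\bar n)$ dipole onto the previous one, with $N_1\to N_2$. Since $\Sigma$ is linear in $\ln u$, these two dipoles add up to $\frac{C_A}2\Sigma(\mu_s,\mu_\chi)$. By Eq. (14), each further unit of rapidity adds $C_AK(\mu_\chi)$, which belongs to the Green's function. Therefore

$$V_{ii}=H_i\exp\Big[\tilde C_iF(\mu_s,\rho)+\frac{C_A}2\Sigma(\mu_s,\mu_\chi)\Big],\qquad \Omega=2\omega+C_AK(\mu_\chi). \tag{17}$$

### D. Resummed cross section

Both factorizations hold for $1\ll m\ll N$. Equation (14) gives $\Sigma(\mu_s,\mu_\chi)=\Sigma(k,\mu_\chi)-2LK(\mu_\chi)$. Hence Eqs. (16) and (17) have the same $L$ dependence, and their equality requires $\ln R\to\frac{C_A}2\Sigma(k,\mu_\chi)$ at large $m$.

The difference between $\ln R$ and this limit contains no large logarithm, so one loop suffices for it. Comparing Eq. (16) with Eq. (B6) at $\rho=0$ gives

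$$\ln R=\frac{C_A}2\Sigma(k,\mu_\chi)-a_sC_A\chi'+O(a_s^2). \tag{18}$$

It remains to resum the logarithms of $\rho$ in $F$. We introduce the scale $\mu_*^2=\mu_s^2/(1+\rho)$, an interpolation of the kind used for color-singlet production in Ref. [25]. The difference $F(\mu_s,\rho)-\Sigma(\mu_s,\mu_*)$ is independent of $\mu$, because both terms obey the evolution equation in (12). Its coefficients in powers of $a_s(\mu_*)$ are finite at $\rho=0$ and vanish as $\rho\to\infty$. At NNLL we thus need only its first coefficient, $g(\rho)$, which follows from Eqs. (12) and (13).

Restoring $\mu_F$ through the evolution of the PDF and the FF, we arrive at our main result:

$$\boxed{\,V_i^{\rm res}\;e^{\Delta Y\Omega}=\exp\big[E_i+(\Delta Y-L)\,\Omega\big]\,} \tag{19}$$

$$\begin{aligned}E_i={}&\tilde C_i\big[\Sigma(\mu_s,\mu_*)+a_s(\mu_*)\,g(\rho)\big]+\frac{C_A}2\Sigma(k,\mu_\chi)+2\omega L\\&+2\int_{\mu_F^2}^{k^2}\frac{d\mu^2}{\mu^2}\,(B_i-C_i\Gamma L)+a_s(k)\big[2h_i+2C_i\zeta_2-C_A\chi'\big],\\ g(\rho)={}&4\,{\rm Li}_2(1-\rho)+2\ln^2(1+\rho)+4\zeta_2,\end{aligned} \tag{20}$$

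$$\Omega=2\omega+C_AK(\mu_\chi)+\bar\alpha_s^2\,\delta\chi,\qquad \delta\chi=\bar\chi-\frac{4-\pi^2}{12}\chi-\frac32\zeta_3. \tag{21}$$

In Eq. (21), as in Eq. (5), the scale $k$ is replaced by $\sqrt{k_{\mathcal M}k_{\mathcal H}}$. In the eikonal regime of Eq. (17) the two scales differ only by a relative amount $1/m$.

We show below that Eq. (21) equals Eq. (5) through $O(\alpha_s^2)$. Equation (19) therefore reduces to Eq. (16) at fixed $m$. At large $m$, both $\chi'$ and $\delta\chi$ vanish (Appendix A), and it reduces to Eq. (17). It is thus NNLL accurate for all $m$.

If both hadrons are near threshold, each vertex supplies its own exponent and its own shift of $\Delta Y$.

The formula predicts every threshold logarithm of the single-Reggeon vertex at two loops. At fixed $m$ and $\mu_F=k$, the $L$-dependent part of the $a_s^2$ coefficient of $\ln V_i^{\rm res}$ is

$$\tilde C_i\Big[\frac{16}3\beta_0L^3+2\Gamma_1L^2+8\zeta_2\beta_0L\Big]-2C_i\gamma_{r1}L-C_AL\big[\Gamma_1\chi-2\beta_0\chi^2+16C_A\,\delta\chi\big]. \tag{22}$$

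Here the one-loop term $-\bar\alpha_s\chi L$ is understood at the scale of $\Omega$, and the other one-loop terms at $k$.

### E. Checks

**(i) One-loop impact factors.** At one loop, $\Sigma(u,v)=2a_s[\ln^2(k^2/u^2)-\ln^2(v^2/u^2)-\zeta_2]$. Expanding Eq. (19) gives $V_i^{\rm res}=1+2a_sC_i^{\rm thr}$, with

$$\begin{aligned}C_i^{\rm thr}={}&4\tilde C_iL^2+2\tilde C_i\big[{\rm Li}_2(1-\rho)+\zeta_2\big]-2C_A\chi L-\frac{C_A}2(\chi^2+\chi')\\&+h_i+(2b_i-4C_iL)\ln\frac{k^2}{\mu_F^2}.\end{aligned} \tag{23}$$

Appendix B obtains the same expression directly from the hypergeometric functions of Ref. [5], for both quarks and gluons. The only input we took from that calculation is the flavor-independent, finite-$m$ form of $R$. The dependence on $N$, $\rho$ and flavor, and the constants at large $m$, are independent tests.

**(ii) Two-loop BFKL eigenvalue.** Equation (17) predicts the large-$m$ eigenvalue without using the BFKL kernel. From Eqs. (8) and (9),

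$$2\omega+C_A\gamma_r=24\zeta_3C_A^2a_s^2=\tfrac32\zeta_3\bar\alpha_s^2,\qquad \frac{\Gamma_1}{16C_A}=\frac{4-\pi^2}{12}+\frac{5\beta_0}{12C_A}.$$

It follows that

$$2\omega+C_AK(\mu_\chi)=\bar\alpha_s\chi+\bar\alpha_s^2\Big[\frac{4-\pi^2}{12}\chi+\frac32\zeta_3+\frac{\beta_0}{8C_A}\chi\Big(\frac{10}3-\chi\Big)\Big]+O(\alpha_s^3). \tag{24}$$

This is Eq. (5) up to $\bar\alpha_s^2\delta\chi$, and Appendix A shows that $\delta\chi=O(1/m)$. The agreement includes the constant term, so it tests the two-loop single logarithms on which NNLL accuracy depends. The relation between the trajectory and the adjoint Collins–Soper kernel is studied in its own right in Ref. [26].

**(iii) Scale invariance.** In Eq. (16), the terms of $d/d\ln\mu^2$ proportional to $L$ are $C_A\Gamma L$ from the trajectory and $2\tilde C_i\Gamma L$ from the soft function. They cancel the term $-2C_i\Gamma L$ from the PDF and the FF.

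**(iv) Two-loop soft function.** Evaluating Eq. (8S) of Ref. [17] at $r=0$ gives the two-loop constant of $F(\mu_s,0)$,

$$C_A\Big(\frac{2428}{81}+\frac{335}9\zeta_2-\frac{22}9\zeta_3-84\zeta_4\Big)+n_f\Big(\frac49\zeta_3-\frac{50}9\zeta_2-\frac{328}{81}\Big).$$

This equals the non-Abelian part of the direct three-Wilson-line calculation, Eq. (27) of Ref. [18].

### F. Matching

Terms suppressed by $1/N$ are restored at NLO by

$$V_{ij}=V_i^{\rm res}\Big[\delta_{ij}+2a_s(\mu_F)\big(C_{ij}-\delta_{ij}C_i^{\rm thr}-C_{ij}^{\rm in}\big)\Big]+V_j^{\rm res}\,2a_s(\mu_F)\,C_{ij}^{\rm in}, \tag{25}$$

with all coefficients in Mellin space and $\mu_F\sim\min(k,\mu_\chi)$. The off-diagonal term $C^{\rm in}_{ij}$, defined after Eq. (B7), describes a splitting that precedes the Reggeon vertex. It therefore takes the exponent of parton $j$. By construction, Eq. (25) retains the NLL/NLO accuracy of Ref. [6] away from threshold.

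For $\rho\to\infty$ and $\mu_F=\mu_\chi$, the charges $\tilde C_i$ and $C_A/2$ recombine into $C_i$, and the terms $\Gamma L$ cancel:

$$\ln V_i^{\rm res}\to-\int_{\mu_\chi^2}^{k^2}\frac{d\mu^2}{\mu^2}\Big[C_i\Gamma\ln\frac{k^2}{\mu^2}-2B_i+C_i\gamma_s\Big]+C_i\gamma_r(\mu_\chi)\ln\rho+O(a_s). \tag{26}$$

This is the Sudakov exponent [4] of one incoming and one outgoing parton. Equation (25) thus also has the standard NLL recoil structure at moderate $N$, as needed for the central hadron.

With a running coupling, the inverse transforms require a prescription for the Landau pole, such as the minimal one [27].

## III. Phenomenological implications

We now apply the result to the configurations of Ref. [6]. We first locate them in the threshold variable, then turn to rapidity and azimuthal distributions. The numbers below are evaluations of closed formulas at representative points.

### A. Final-state kinematics

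The FPF selection of Ref. [6] is $5<y_{\mathcal M}<7$ and $10<\kappa_{\mathcal M}/{\rm GeV}<20$, at $\sqrt s=14$ TeV. It covers $x_{\mathcal M}$ from $0.11$ up to the kinematic limit.

If the PDF and the FF vanish as $(1-x)^a$ and $(1-z)^b$, the product of their moments falls as $N^{-a-b-2}$. The Mellin inversion then has a saddle point at $N\simeq(a+b+2)/\ln(1/x_{\mathcal M})$. The illustrative values $a+b=4$ and $x_{\mathcal M}=0.4$ give $N\simeq6.5$ and $L\simeq2.5$.

At such $N$ the matching terms matter. Also, $\mu_s$ is below 2 GeV for $k=20$ GeV, so power corrections may be sizable.

### B. $\Delta Y$-distributions

At fixed coupling, fixed $m$ and $\mu_F=k$, the one-loop logarithms exponentiate to

$$V_i^{\rm res}\propto e^{X_i},\qquad X_i=\frac{2\alpha_s}\pi\tilde C_iL^2-\bar\alpha_s\chi L,\qquad \tilde C_q=-\frac1{2N_c},\quad \tilde C_g=\frac{N_c}2. \tag{27}$$

The two collinear legs alone would give $C_i$ in place of $\tilde C_i$. The gluon enhancement is halved. The quark double logarithm changes sign and is eight times smaller in magnitude.

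For $\alpha_s=0.15$, $L=2.5$ and $n=\nu=0$, where $\chi=4\ln2$, one finds:

| Parton | Double logarithm | $-\bar\alpha_s\chi L$ | $1+X_i$ | $e^{X_i}$ |
|---|---|---|---|---|
| quark | $-0.10$ | $-0.99$ | $-0.09$ | $0.34$ |
| gluon | $+0.90$ | $-0.99$ | $0.90$ | $0.91$ |

In the quark channel, which is favored at large $x$, the NLO logarithms cancel the whole Born term at this point. Their resummation removes the cancellation.

Reference [6] noted that the enhancement found in standard dihadron threshold resummation [28] is comparable to its LL–NLL gap. Equation (27) shows that this enhancement does not carry over to a forward quark. Whenever $\chi>0$, one has $X_q<0$ and hence

$$1+X_q<e^{X_q}<1 .$$

Resummation raises this factor above its NLO truncation, but leaves it below its LL value. The remaining suppression is physical, since a rapidity interval $L$ next to the meson is closed to semi-hard radiation. This is a statement about the integrand of Eq. (2). Its size after all integrations requires a numerical study.

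### C. Azimuthal distributions

Disjoint windows in $\kappa_{\mathcal M}$ and $\kappa_{\mathcal H}$ do not remove recoil logarithms for hadrons, because the parent partons can still balance each other.

To see the effect, write the leading-order impact factor as $c_h=\int d\ln k\;k^{2i\nu}W_h(k)$. The function $W_h\ge0$ is supported on $\kappa_h<k<\kappa_h/x_h$, and the two supports overlap in the barrel configuration. Parseval's identity gives

$$\int d\nu\,c_{\mathcal M}c^*_{\mathcal H}=\pi\int d\ln k\;W_{\mathcal M}W_{\mathcal H}>0 .$$

We have $\chi(n,\nu)\le\chi(n,0)$, and $\chi(n,\nu)+2\ln(n/b_0)\to0$ at fixed $\nu$. Dominated convergence then yields, at fixed coupling,

$$\mathcal C_n^{\rm LL}\simeq\mathcal C^{\rm Born}\,(n/b_0)^{-2\bar\alpha_s\Delta Y},\qquad \mathcal C^{\rm Born}>0. \tag{28}$$

The LL Fourier series therefore diverges at $\varphi=0$ when $2\bar\alpha_s\Delta Y\le1$. For $\Delta Y=3$ the condition is $\alpha_s\le\pi/18\simeq0.17$, which holds at the scales of Ref. [6]. The height of the LL peak obtained there at this $\Delta Y$ is set by the truncation of the series at $n=20$.

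At NLO, Eq. (23) behaves as $-C_i\chi^2\simeq-4C_i\ln^2n$ for $n\gg N$. Each fixed-order vertex thus changes sign at large enough $n$. Equation (19) replaces it by an exponential, whose leading behavior at fixed coupling is

$$V_i^{\rm res}\sim\exp\Big[-\frac{2\alpha_sC_i}{\pi}\ln^2n\Big]. \tag{29}$$

This falls faster than any power of $n$, so the leading-power Fourier series converges absolutely. We have not shown that the matched distribution is positive at every angle.

Finally, the $n$th harmonic probes the scale $\mu_\chi\simeq1.12\,k/n$. A massless treatment of a heavy quark of mass $M_Q$ requires $\mu_\chi\gg M_Q$, which is stronger than $k\gg M_Q$. For $k=30$ GeV, $\mu_\chi$ reaches the bottom mass near $n=7$. Higher harmonics in the $b$-hadron channel need mass corrections.

## IV. Towards a unified resummation?

We have combined threshold, recoil and BFKL resummation for dihadron production in a single formula. Within single-Reggeon exchange, it takes the hadron impact factor from fixed NLO to NNLL accuracy at threshold, for every conformal spin. It agrees with the known one-loop impact factors and with the two-loop kernel, and it predicts the threshold logarithms of the two-loop vertex.

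For the FPF, the main lesson is that a meson near the kinematic limit probes a ladder of length $\Delta Y-L$. Moving the meson forward increases both terms, so the gain in BFKL evolution is smaller than the gain in rapidity.

Three steps remain before a precision comparison with data. Equation (25) has to be implemented numerically. Heavy-quark masses and power corrections have to be included when $\mu_s$ or $\mu_\chi$ is small. Multi-Reggeon exchanges have to be estimated, since they enter at the same order as the two-loop vertex.

## Appendix A: NLL BFKL kernel at large conformal spin

The function $\bar\chi$ of Ref. [2], in the form quoted in Ref. [6], is $\bar\chi=\frac{4-\pi^2}{12}\chi+\frac32\zeta_3+\delta\chi$, where

$$\begin{aligned}\delta\chi={}&\frac14\partial_\nu^2\chi-\frac12\big[\phi(n,\nu)+\phi(n,-\nu)\big]\\&-\frac{\pi^2\sinh\pi\nu}{8\nu\cosh^2\pi\nu}\Big[\Big(3+t\,\frac{11+12\nu^2}{16(1+\nu^2)}\Big)\delta_{n0}-t\,\frac{1+4\nu^2}{32(1+\nu^2)}\delta_{n2}\Big]\end{aligned} \tag{A1}$$

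and $t=1+n_f/N_c^3$. With $d_j=j+\frac{n+1}2+i\nu$,

$$\begin{aligned}\phi={}&\sum_{j\ge0}(-1)^{j+1}\Big[\frac{\psi'(j+n+1)-\psi'(j+1)}{d_j}-\frac{\psi(j+n+1)-\psi(j+1)}{d_j^2}\Big]\\&+\sum_{j\ge0}\frac{\beta_\psi(j+n+1)+\beta_\psi(j+1)}{d_j},\end{aligned} \tag{A2}$$

where $\beta_\psi(z)=\frac14[\psi'(\frac{z+1}2)-\psi'(\frac z2)]=O(z^{-2})$.

Since $|d_j|\ge m/2$, the second sum is $O(1/m)$. We sum the first one by parts. The alternating partial sums of its two numerators are bounded by $2\zeta_2$ and by $\psi(n+1)-\psi(1)$, respectively. The total variations of $d_j^{-1}$ and $d_j^{-2}$ are $O(1/m)$ and $O(1/m^2)$. Hence $\phi=O(1/m)$.

Also, $\partial_\nu^2\chi=O(1/m^2)$. The last line of Eq. (A1) vanishes for $n>2$ and decays exponentially in $|\nu|$. Therefore $\delta\chi=O(1/m)$.

## Appendix B: Limits of the NLO impact factor

### 1. Threshold limit

Drop the terms of the coefficients of Ref. [5] whose moments are $O(1/N)$ up to logarithms. Both diagonal channels then take the form

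$$\begin{aligned}C_{ii}\simeq{}&(1+\xi^{-2\gamma})\Big[\frac{2C_i\ln(k^2/\mu_F^2)+C_A\chi}{(1-\xi)_+}+4\tilde C_i\Big(\frac{\ln(1-\xi)}{1-\xi}\Big)_{\!+}\Big]+\frac{2\tilde C_i\,J(\xi)}{1-\xi}\\&+\delta(1-\xi)\Big[2b_i\ln\frac{k^2}{\mu_F^2}+h_i-\frac{C_A}2(\chi^2+\chi')\Big].\end{aligned} \tag{B1}$$

Here $J=(1-\xi)^2\mathcal I_2/\xi^2$, with $\mathcal I_2$ the function of Refs. [5,6]. In terms of $\Phi(a)={}_2F_1(1,a,1+a,\xi)/a=\sum_{j\ge0}\xi^j/(j+a)$,

$$J=-\sum_\pm\Big[\xi\,\Phi\big(1+\gamma\pm\tfrac n2\big)+\xi^{-2\gamma}\Phi\big(-\gamma\pm\tfrac n2\big)\Big]+(1+\xi^{-2\gamma})\big[\chi-2\ln(1-\xi)\big]+2\ln\xi. \tag{B2}$$

Although $J(1)=0$, this function varies on the scale $1-\xi\sim1/m$. It must be kept when $m\gtrsim N$.

We use $\int_0^1d\xi\,\xi^{M-1}\Phi(a)=[\psi(M)-\psi(a)]/(M-a)$. For integer $n$, the reflection formula gives $\psi(1+\gamma\pm\frac n2)+\psi(-\gamma\pm\frac n2)=2\psi(1)-\chi$ for either sign. The moments of $J$ are then exactly

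$$\tilde J(N)=-\sum_\pm\frac{T}{N-\gamma\pm n/2}+\sum_{a=1,2}\frac{\chi+2\psi(N_a+1)+2\gamma_E}{N_a}-\frac2{N^2}, \tag{B3}$$

with $T=\psi(N_1+1)+\psi(N_2)+2\gamma_E+\chi$.

Let $N$ and $m$ be large, and set $\delta=\frac12\ln(N_1/N_2)$. Then $T\simeq-\ln\rho$ and $(N-\gamma)^2-n^2/4\simeq N_1N_2(1-\rho)$. The numerators of the second sum become $T\pm2\delta$. This gives

$$\tilde J\simeq\Big(\frac1{N_1}+\frac1{N_2}\Big)\frac{\rho\ln\rho}{1-\rho}+2\delta\Big(\frac1{N_1}-\frac1{N_2}\Big)=-\frac d{dN}\big[{\rm Li}_2(1-\rho)-2\delta^2\big]. \tag{B4}$$

Expanding $1/(1-\xi)$ and replacing the resulting sum by an integral, we find

$$\int_0^1d\xi\,\frac{\xi^{N-1}J}{1-\xi}=\sum_{j\ge0}\tilde J(N+j)\simeq{\rm Li}_2(1-\rho)-\zeta_2-2\delta^2. \tag{B5}$$

At fixed $m$, Eq. (B3) is $O(N^{-2}\ln N)$. Both sides of Eq. (B5) are then power suppressed, so it holds there too.

The plus distributions have moments $-\ln\bar N_a$ and $\frac12(\ln^2\bar N_a+\zeta_2)$, with $\ln\bar N_{1,2}=L\pm\delta$. The $\delta^2$ terms cancel in the sum, leaving

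$$\begin{aligned}C_{ii}(N)\simeq{}&4\tilde C_i(L^2+\zeta_2)+2\tilde C_i\big[{\rm Li}_2(1-\rho)-\zeta_2\big]-2C_A\chi L\\&-\frac{C_A}2(\chi^2+\chi')+h_i+(2b_i-4C_iL)\ln\frac{k^2}{\mu_F^2}.\end{aligned} \tag{B6}$$

This is Eq. (23).

### 2. Large conformal spin at fixed $\xi$

For $n\to\infty$ at fixed $\xi<1$, the $\Phi$ terms of Eq. (B2) vanish. All four coefficients of Ref. [5] reduce to

$$C_{ij}\to\Big(\frac{C_j}{C_i}+\xi^{-2\gamma}\Big)\Big[P_{ji}\ln\frac{\mu_\chi^2}{\mu_F^2}+p_{ji}\Big]-2\xi^{-2\gamma}P_{ji}\ln\xi. \tag{B7}$$

Here $P_{ji}$ are the leading-order splitting functions, and $p_{qq}=C_F(1-\xi)$, $p_{gq}=C_F\xi$, $p_{qg}=2T_R\xi(1-\xi)$, $p_{gg}=0$. For $i\ne j$, we define $C^{\rm in}_{ij}$ as the term proportional to $C_j/C_i$, and we set $C^{\rm in}_{ii}=0$.

The square bracket is the one-loop matching coefficient of a TMD PDF. For an $\overline{\rm MS}$ FF, the known coefficient is $P_{ji}[\ln(\mu_b^2/\mu_F^2)+2\ln\xi]+p_{ji}$ [29]. The parent parton has transverse momentum $k/\xi$, so $\mu_b=\mu_\chi/\xi$ and this equals the same bracket. The last term of Eq. (B7) is left over.

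It can be traced to the final-state counterterm. In $4+2\epsilon$ dimensions, that counterterm is proportional to $-\epsilon^{-1}P_{ji}\,\delta^{(2+2\epsilon)}(\vec k-\xi\vec q)$. Its projection on the eigenfunction gives $-\epsilon^{-1}P_{ji}\,\xi^{-2\gamma-2\epsilon}$. The factor $\xi^{-2\epsilon}$ does not appear in Eq. (30) of Ref. [5].

Restoring it adds $2\xi^{-2\gamma}P_{ji}\ln\xi$ to $C_{ij}$, which cancels the leftover term. This addition should be included in Eq. (25) when $\overline{\rm MS}$ FFs are used. It is regular at $\xi=1$ and does not affect Eqs. (19)–(23).
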